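\documentclass{epl2}
\usepackage{amsmath,amssymb}

\newcommand{\ek}{\epsilon_{\mathbf{k}}}
\newcommand{\ik}{\int_{\mathbf{k}}}
\newcommand{\vp}{\varphi}

\title{Phonon-induced first-order transition in spin-1 Bose-Einstein condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\abstract{
The order of the transition between the polar and broken-axisymmetry phases of a three-dimensional ferromagnetic spin-1 condensate is determined at weak coupling, for every stable ratio $y=|c_1|/c_0$ of the interactions. The jump of a few percent previously deduced from Lee-Huang-Yang energies turns out to be a displacement of the phase boundary. The zero-temperature transition is nevertheless first order, because phonon exchange drives the static quartic coupling through zero. At fixed chemical potential the $m=\pm1$ fraction jumps by $\exp[-2A(y)/\eta+O(1)]$, where $\eta=8\sqrt{na^3/\pi}$ is the gas parameter. We determine $A(y)$, which grows as $y^{-23/2}$ for $y\to0$ and vanishes as $2(1-y)$ for $y\to1$. When $1-y$ is of order $\eta$, the jump is of order unity and we obtain its complete scaling function. We also locate the tricritical temperature at which the weak first-order line ends.}

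\begin{document}
\maketitle

{\it Introduction.}---
An order parameter coupled to a second gapless field may never reach its critical point. The best-known examples involve a gauge field, whose fluctuations produce a discontinuous transition in scalar electrodynamics \cite{CW} and in superconductors \cite{HLM}. Elastic deformations can have the same effect on a magnet \cite{LP}.

A spinor Bose-Einstein condensate (BEC) has both magnetic order and gapless sound, and it can be treated from first principles \cite{KU,SKU}. With ferromagnetic interactions, lowering the quadratic Zeeman energy $q$ takes a spin-1 BEC from the polar phase to the broken-axisymmetry (BA) phase. This transition is continuous in mean-field theory \cite{Stenger,Murata} and is usually assigned to the $(3+1)$-dimensional $O(2)$ class \cite{Lamacraft}. Phuc, Kawaguchi and Ueda found that quantum fluctuations move the boundary in $^{87}$Rb \cite{Phuc}. Uchino instead argued that the boundary stays fixed and that the Lee-Huang-Yang (LHY) energy makes the $m=\pm1$ population jump by a few percent \cite{Uchino}.

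Related questions have been studied with the renormalization group (RG) in other systems. Runaway flows near three dimensions were found for an Ising order parameter in a lattice superfluid \cite{FB} and for $O(N)$ order in an elastic solid \cite{Samanta,Sarkar}, and were read as signs of a first-order transition. To our knowledge, these flows have not been applied to the spinor gas or used to compute the coexisting states.

In this Letter, we determine the order of the transition and the size of its jump throughout the stable ferromagnetic range. We first show that the discontinuity of ref.~\cite{Uchino} comes from expanding about the unshifted boundary. We then show that a true first-order transition occurs on an exponentially smaller scale, where all couplings are still weak and both phases can be calculated. Finally, we identify a regime where the jump is of order unity in an arbitrarily dilute gas. The main results are eqs.~(\ref{A}), (\ref{jump}), (\ref{Phi}) and (\ref{Tt}). They are controlled weak-coupling asymptotics in the usual sense of field theory; we do not claim a constructive proof for the many-body Hamiltonian.

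{\it Model and mean-field theory.}---
We set $\hbar=M=k_B=1$ and consider a uniform gas with contact interactions and no longitudinal magnetization. The interaction density is $\frac{c_0}{2}:\!\hat n^2\!:+\frac{c_1}{2}:\!\hat{\mathbf F}^2\!:$. In terms of the singlet and quintet scattering lengths, $c_0=4\pi a$ with $a=(a_0+2a_2)/3$, and $c_0+c_1=4\pi a_2$. We define
\begin{equation}
g=-c_1,\qquad y=\frac{g}{c_0},\qquad
\eta=\frac{\sqrt{nc_0^3}}{\pi^2}=8\sqrt{\frac{na^3}{\pi}},
\end{equation}
and assume $0<y<1$ and $\eta\ll1$. In Cartesian spin components,
\begin{equation}
H=\int d\mathbf x\Big[\tfrac12\nabla\psi_j^\dagger\cdot\nabla\psi_j
+q(\psi_x^\dagger\psi_x+\psi_y^\dagger\psi_y)
+\frac{c_0-g}{2}:\!\hat n^2\!:
+\frac g2\,\psi_i^\dagger\psi_i^\dagger\psi_j\psi_j\Big].
\label{H}
\end{equation}
If $\Omega$ is the grand potential per volume, the density of $m=\pm1$ atoms is $n_\perp=\partial\Omega/\partial q$.

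For $q>0$ the mean-field minimum is $\boldsymbol\psi=(i\sqrt\rho,0,\sqrt{n-\rho})$ up to symmetry, with energy density
\begin{equation}
e_0=\tfrac12c_0n^2+(q-q_0)\rho+2g\rho^2,\qquad q_0=2gn .
\label{e0}
\end{equation}
The polar phase has $\rho=0$. For $q<q_0$ the BA phase has $\rho=(q_0-q)/(4g)$, and its squared magnetization per atom is $\nu=1-q^2/q_0^2$. At fixed chemical potential $\mu$, minimizing over $n$ gives $n=(\mu+2g\rho)/c_0$ and
\begin{equation}
\Omega_0=-\frac{\mu^2}{2c_0}+(q-2y\mu)\rho+2g(1-y)\rho^2 .
\label{Om0}
\end{equation}

{\it LHY energies and shift of the boundary.}---
We need the Bogoliubov spectra \cite{Murata,UKU} in a convenient form. Let $\ek=k^2/2$. The polar phase has a density mode $E_d=\sqrt{\ek(\ek+2c_0n)}$ and two spin modes $\sqrt{(\ek+q)(\ek+q-q_0)}$.

In the BA phase, $\psi_y$ carries the mode $E_y=\sqrt{\ek(\ek+q)}$. The real and imaginary fluctuations of $(\psi_z,-i\psi_x)$ have the quadratic forms
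\begin{equation}
\ek+2(c_0-g)\,\mathbf e_+\mathbf e_+^{T}+2g\,\mathbf e_-\mathbf e_-^{T},
\qquad
\ek+2g\,(n-\mathbf e_+\mathbf e_+^{T}),
\end{equation}
where $\mathbf e_\pm=(\sqrt{n-\rho},\pm\sqrt\rho)^T$. The squared frequencies $E_\pm^2$ are the eigenvalues of the product of these matrices, so
\begin{align}
E_+^2+E_-^2&=2\ek^2+2(c_0+g)n\ek+4g^2n^2\nu,\nonumber\\
E_+^2E_-^2&=\ek(\ek+2gn)\big[\ek(\ek+2c_0n)+4g(c_0-g)n^2\nu\big].
\label{spec}
\end{align}

The LHY energy density $e_1$ is half the sum of the frequencies, integrated with $\ik=(\sqrt2\pi^2)^{-1}\int_0^\infty\sqrt{\epsilon}\,d\epsilon$. We use dimensional regularization, which is equivalent here to the usual subtraction. With $E_s=\sqrt{\ek(\ek+2gn)}$, eq.~(\ref{spec}) gives at $q=q_0$
\begin{equation}
\partial_q(E_++E_-)=-\frac1{\ek}\Big[\frac{y}{1-y}(E_d-E_s)+E_s-\frac{E_s^2}{E_d}\Big].
\end{equation}
The required integrals are
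\begin{equation}
\ik\frac{E_d}{\ek}=-\tfrac43n\eta,\quad
\ik\frac{E_s}{\ek}=-\tfrac43n\eta y^{3/2},\quad
\ik\frac{E_s^2}{\ek E_d}=\tfrac43n\eta(2-3y).
\end{equation}
The mode $E_y$ contributes $\frac23n\eta y^{3/2}$ to $\partial_qe_1$, which equals the whole derivative on the polar side. Hence
\begin{equation}
\partial_q(e_1^{BA}-e_1^{P})\big|_{q_0}=\tfrac23n\eta f(y),\qquad
f(y)=2-3y+y^{3/2}+\frac{y(1-y^{3/2})}{1-y}.
\label{kink}
\end{equation}
This is the discontinuity reported in ref.~\cite{Uchino}.\footnote{Our $y$ has the opposite sign to that of ref.~\cite{Uchino}. The function $f$ agrees, but our coefficient is twice the one in eq.~(16) there. The check below eq.~(\ref{qc}) confirms our value.}

To interpret it, regard the one-loop energy as a function $e_1(\rho,q)$ of the order parameter. Its singular part is quadratic in $\rho$ and $q-q_0$ up to logarithms, as eq.~(\ref{V1}) below shows. It therefore has continuous first derivatives at $(0,q_0)$. The two LHY energies are its values at the mean-field minima,
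\begin{equation}
e_1^P=e_1(0,q),\qquad e_1^{BA}=e_1\Big(\frac{q_0-q}{4g},q\Big).
\end{equation}
By the chain rule, the left side of eq.~(\ref{kink}) equals $-\partial_\rho e_1/(4g)$. It thus measures a term linear in $\rho$, and adding such a term to eq.~(\ref{e0}) only replaces $q_0$ by
\begin{equation}
q_c=2gn\Big[1+\tfrac43\eta f(y)+\cdots\Big].
\label{qc}
\end{equation}
Expanding the continuous function $\max(q_c-q,0)/(4g)$ to first order in $\eta$ at fixed $q$ produces exactly the step (\ref{kink}). The equality of the two LHY energies at $q_0$ does not fix the boundary, since a shift of order $\eta$ changes the energy there only at order $\eta^2$.

There is an independent check for $y\to0$. To first order in $c_1$, the coupling $g$ is multiplied by the local pair correlation of the scalar gas, $(2/n^2)\,\partial e/\partial c_0=1+\frac83\eta$. This agrees with eq.~(\ref{qc}) because $f(0)=2$.

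{\it Coupling of spin fluctuations to sound.}---
The order of the transition is decided by the logarithms, which we now resum. We write
\begin{equation}
\boldsymbol\psi=e^{i\theta}\big(p_x+i\vp_x,\;p_y+i\vp_y,\;\sqrt{n+\delta n-p^2-\vp^2}\big),
\end{equation}
with $n=\mu/c_0$. Up to total derivatives, the imaginary-time Lagrangian is
\begin{align}
\mathcal L={}&i\,\delta n\,\partial_\tau\theta+2i\,\mathbf p\cdot\partial_\tau\boldsymbol\vp
+\tfrac n2(\nabla\theta)^2+\tfrac12(\nabla\boldsymbol\vp)^2+\tfrac{c_0}2\delta n^2+qp^2\nonumber\\
&+(q-2gn-2g\,\delta n)\vp^2+2g\vp^4+\cdots .
\end{align}
At momenta below $\Lambda\sim\sqrt{gn}$, the fields $\theta$ and $\vp$ have scaling dimension one, while $\delta n$ and $p$ have dimension two. The omitted terms have dimension six or more and are irrelevant. Integrating out $\delta n$ and $\mathbf p$ gives
\begin{align}
\mathcal L={}&\tfrac\kappa2(\partial_\tau\theta)^2+\tfrac n2(\nabla\theta)^2
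+\tfrac12\big[Z(\partial_\tau\boldsymbol\vp)^2+K(\nabla\boldsymbol\vp)^2+r\vp^2\big]\nonumber\\
&+\tfrac u4\vp^4+\tfrac{i\gamma}2\vp^2\partial_\tau\theta .
\label{Leff}
\end{align}
Near the boundary, $r=2(q-2y\mu)$, $\kappa=1/c_0$, $Z=1/(gn)$, $K=1$, $u=8g(1-y)$ and $\gamma=4y$. Symmetry allows no other relevant or marginal term. In particular, $\boldsymbol\vp\times\partial_\tau\boldsymbol\vp$ is odd under the symmetry $\psi_x\to-\psi_x$. The last term of eq.~(\ref{Leff}) is marginal and is absent from the pure $O(2)$ model.

The sound and spin velocities are $c=\sqrt{n/\kappa}$ and $v=\sqrt{K/Z}$. With $w=\gamma^2/(2\kappa)$, we introduce
\begin{equation}
U=\frac{u}{8\pi^2\sqrt{ZK^3}},\quad W=\frac{w}{8\pi^2\sqrt{ZK^3}},\quad
s=\frac cv,\quad \sigma=\frac1{1+s}.
\end{equation}
Their initial values, with relative corrections $O(\eta)$, are
\begin{equation}
U_0=\eta\,y^{3/2}(1-y),\qquad W_0=\eta\,y^{5/2},\qquad s_0=y^{-1/2}.
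\label{init}
\end{equation}

At any given scale we may rescale $\tau$ and $\vp$ so that $Z=K=1$. For a four-momentum $P=(\omega,\mathbf k)$, phonon exchange then changes the quartic vertex from $u$ to $u+wD$, where
\begin{equation}
D=\frac{\omega^2}{\omega^2+s^2k^2}.
\end{equation}
Thus $u$ is the static coupling. The one-loop potential is
\begin{equation}
V_1=\frac12\int\!\frac{d^4P}{(2\pi)^4}\Big[\ln(P^2+r+u\vp^2)+\ln(P^2+r+3u\vp^2+2w\vp^2D)\Big].
\label{V1}
\end{equation}
Setting $\omega=P\cos\vartheta$ and averaging with the weight $(2/\pi)\sin^2\vartheta$, one finds
\begin{equation}
\langle D\rangle=\sigma^2,\quad\langle D^2\rangle=\sigma^3,\quad
\langle D(4\cos^2\vartheta-1)\rangle=2\sigma^2(1-\sigma).
\label{avg}
\end{equation}

Apart from a constant and a shift of the origin of $r$, a momentum shell of logarithmic width $d\ell$ adds to the potential
\begin{equation}
-\frac{d\ell}{32\pi^2}\big\langle(r+u\vp^2)^2+(r+3u\vp^2+2w\vp^2D)^2\big\rangle .
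\label{shell}
\end{equation}
Its $\vp^4$ term gives the flow of $u$. A constant $\partial_\tau\theta$ enters eq.~(\ref{Leff}) through $r\to r+i\gamma\partial_\tau\theta$, so the $r\vp^2$ and $r^2$ terms give
\begin{equation}
\frac{d\ln r}{d\ell}=\frac{d\ln\gamma}{d\ell}=-4U-2\sigma^2W,\qquad\frac{d\ln\kappa}{d\ell}=2W .
\end{equation}
The stiffness $n$ does not flow, since the vertex contains no $\nabla\theta$. Finally, we expand the exchange self-energy $2w\int_{P'}D(P')/(P+P')^2$ to second order in $P$. The last average in eq.~(\ref{avg}) gives
\begin{equation}
\frac{d\ln Z}{d\ell}=-3\frac{d\ln K}{d\ell}=4\sigma^2(1-\sigma)W,
\end{equation}
so $ZK^3$ is constant. Collecting these results,
\begin{align}
dU/d\ell&=-10U^2-12\sigma^2UW-4\sigma^3W^2,\nonumber\\
dW/d\ell&=-8UW-(2+4\sigma^2)W^2,\label{RG}\\
d\ln s/d\ell&=-\lambda W,\qquad \lambda=1-\tfrac83\sigma^2(1-\sigma).\nonumber
\end{align}
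Superfluid sound is equivalent to a longitudinal elastic wave, and these equations agree with those of Sarkar {\it et al.} for a solid. They become eqs.~(28)--(30) of ref.~\cite{Sarkar}, at $N=2$ and $d=3$, on setting $\tilde u=2\pi^2(U+W)$, $\tilde\lambda^2=2\pi^2W$ and their velocity ratio equal to $s$.

{\it Vanishing of the static coupling.}---
We now show that $U$ crosses zero for every initial condition (\ref{init}), before any coupling has grown. Let $R=U/W$ and $t=\int_0^\ell W\,d\ell'$, and let a dot denote $d/dt$. Then
\begin{equation}
\dot R=-2R^2+(2-8\sigma^2)R-4\sigma^3,\qquad \dot\sigma=\lambda\sigma(1-\sigma),
\label{Ric}
\end{equation}
with $R(0)=(1-y)/y$ and $\sigma(0)=\sqrt y/(1+\sqrt y)$. The gas parameter has dropped out.

Since $49/81\le\lambda\le1$, $\sigma$ increases and reaches $1/2$ at a finite $t$. If $R$ is still positive then, it subsequently obeys $\dot R\le-2R^2-\frac12$. It must therefore vanish within a further interval $\int_0^\infty dR/(2R^2+\frac12)=\pi/2$. We mark values at this first zero by an asterisk. The zero is simple, because $\dot R_*=-4\sigma_*^3$.

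The zero also cannot occur while $\sigma\le1/4$. This needs proof only for $y<1/9$, where $R(0)>1/2$. At $R=1/2$ one has $\dot R=\frac12-4\sigma^2-4\sigma^3$, which is positive for $\sigma\le1/4$, so $R$ stays above $1/2$ in that range. Consequently
\begin{equation}
e^{-\pi/2}\le s_*<3\qquad\text{for all }0<y<1 .
\label{sstar}
\end{equation}

By eq.~(\ref{RG}), both $U$ and $W$ decrease up to this point, and $W_*$ is a positive, $y$-dependent multiple of $\eta$. Integrating $d\ell=dt/W$ gives $\ell_*=A(y)/\eta$, with
\begin{equation}
A(y)=y^{-5/2}\int_0^{t_*}dt\,\exp\int_0^t(8R+2+4\sigma^2)\,dt' .
\label{A}
\end{equation}
Two-loop terms are $O(\eta^3)$ and act over an interval $O(1/\eta)$. Like the corrections to eq.~(\ref{init}), they change $U$ by $O(\eta^2)$. The slope at the zero is also of order $\eta^2$, so at fixed $y$
\begin{equation}
\ell_*=A(y)/\eta+O(1).
\label{lstar}
\end{equation}

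The function $A$ can be estimated analytically. Before the zero, $|dU/d\ell|\le10(U_0+W_0)^2$, whence
\begin{equation}
A(y)\ge\frac{1-y}{10\,y^{3/2}} .
\label{Alow}
\end{equation}
For $y\to1$, we have $\sigma=\frac12+O(1-y)$ and $\dot R=-\frac12+O(1-y)$ up to $t_*$. Therefore
\begin{equation}
A(y)=2(1-y)+O\big((1-y)^2\big).
\label{A1}
\end{equation}

For $y<1/9$, let $t_0$ be the time at which $\sigma=1/4$. Equations (\ref{Ric}) and (\ref{sstar}) bound $\int_0^{t_*}\sigma^2dt$ uniformly in $y$. Hence $t=\ln(s_0/s)+O(1)$, and both $t_0$ and $t_*$ equal $\frac12\ln(1/y)+O(1)$. Define $Y=\exp(2\int_0^tR\,dt')$. The integrand in eq.~(\ref{A}) is $Y^4e^{2t}$ times a factor between one and a constant, and
\begin{equation}
\ddot Y/\dot Y=2-8\sigma^2-4\sigma^3/R,\qquad Y(0)=1,\quad\dot Y(0)=2(1-y)/y .
\end{equation}
This ratio is at most $2$ for $t<t_*$. Thus $Y\le e^{2t}/y$, and $A$ is at most a constant times $y^{-5/2}y^{-4}y^{-5}$.

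For $t\le t_0$ the ratio is at least $2-10\sigma^2$. In this range $\lambda\ge7/8$, which gives $\int_0^{t_0}\sigma^2dt\le1/21$ and hence $Y\ge(1-y)(e^{2t}-1)/(2y)$. Using $e^{2t_0}\ge1/(9y)$, we obtain
\begin{equation}
\frac{(1-y)^4(1-9y)^5}{160\cdot9^5}\;y^{-23/2}\le A(y)\le C\,y^{-23/2},
\label{A0}
\end{equation}
with $C$ independent of $y$. The large exponent has a simple origin. The compressibility grows only as $\ell^{1/5}$, and it must grow until sound has slowed to about the spin velocity.

{\it First-order transition.}---
Following Gildener and Weinberg \cite{GW}, we evaluate the potential at the scale $\Lambda_*=\Lambda e^{-\ell_*}$, where $u=O(W_*^2)$. We use the units $Z=K=1$ and put $X=2w\vp^2=16\pi^2W_*\vp^2$. We shall find $r=O(W_*X)$ at the transition, so to leading order only the term $XD$ matters inside the logarithms of eq.~(\ref{V1}). With $\langle D^2\rangle=\sigma_*^3$,
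\begin{equation}
V=\frac{rX}{32\pi^2W_*}+\frac{\sigma_*^3X^2}{64\pi^2}\Big(\ln\frac X{X_*}-1\Big).
\label{CW}
\end{equation}
Here $X_*$ is $\Lambda_*^2$ times a factor of order one, which absorbs the remaining $X^2$ terms.

The ratio $V/X$ has its unique minimum at $X=X_*$. The global minimum of $V$ therefore jumps from $0$ to $X_*$ when $r$ falls to
\begin{equation}
r_*=\tfrac12W_*\sigma_*^3X_*>0 .
\end{equation}
No competing minimum occurs at much larger fields, since these probe scales $\ell<\ell_*$, where $U>0$. At smaller fields the mass $r_*$ stops the flow after a further interval $O(\ln\eta^{-1})$, over which the couplings hardly change. The strong-coupling part of the runaway flow is thus never reached.

The jump of $n_\perp$ is $\frac12\vp^2\,\partial r/\partial q$. Between $\Lambda$ and $\Lambda_*$, the quantities $\partial r/\partial q$, $w$, $Z$ and $K$ change by factors that depend only on $y$. In the original units, $\vp^2$ is then a $y$-dependent multiple of $\Lambda_*^2/g\sim ne^{-2\ell_*}$. We conclude that the transition is first order for every fixed $0<y<1$ as $\eta\to0$, with
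\begin{equation}
\frac{\Delta n_\perp}{n}=\exp\Big[-\frac{2A(y)}{\eta}+O(1)\Big].
\label{jump}
\end{equation}
This is smaller than any power of $\eta$. The $O(1)$ term depends on $y$ and in general requires the two-loop flow. The transverse magnetization per atom also jumps, by an amount of order $e^{-A(y)/\eta}$, whereas it was found to be continuous in ref.~\cite{Uchino}.

The coexisting phases obey a relation from which $y$ and $X_*$ drop out. The polar spin gap is $\Delta_P=v\sqrt{r_*}$. In the BA phase $d^2V/d\vp^2=2r_*$, and the coupled amplitude and sound modes solve
\begin{equation}
(P^2+2r_*)(\omega^2+s_*^2k^2)+X_*\omega^2=0 .
\end{equation}
For $r_*\ll X_*$, one mode has the gap $\Delta_{BA}=v\sqrt{X_*}$. The other has the velocity $c_{BA}=c_P\sqrt{2r_*/X_*}$, where $c_P$ is the polar sound velocity. Hence, to leading order,
\begin{equation}
\frac{c_{BA}}{c_P}=\sqrt2\,\frac{\Delta_P}{\Delta_{BA}} .
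\label{univ}
\end{equation}

{\it Large jump at small quintet scattering length.}---
Equations (\ref{A1}) and (\ref{jump}) suggest that the jump becomes large when $\delta=1-y=a_2/a$ is of order $\eta$. We treat this regime directly from eq.~(\ref{H}), without the RG. As in quantum droplets \cite{Petrov}, the LHY energy matters here because a mean-field term nearly cancels.

At $\delta=0$ and $q=2\mu$, the potential (\ref{Om0}) is independent of $\rho$. The mean-field minima form a valley, which we label by $z=2g\rho/\mu\ge0$; along it $gn=\mu(1+z)$. Every point is stationary, so the Bogoliubov spectrum is real. At $y=1$, eq.~(\ref{spec}) gives
\begin{equation}
E_\pm=\sqrt{(\ek+\mu z)(\ek+\mu z+2\mu)}\pm\mu\sqrt{z(z+2)},
\label{Epm}
\end{equation}
while $E_y$ does not depend on $z$.

Now let $\delta$ and $h=(q-2y\mu)/(2\mu)$ be $O(\eta)$, with $\eta$ evaluated at the polar density $n_P$. To first order, each perturbation can be evaluated on the valley. Up to $O(\eta^2)$ and terms independent of $z$,
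\begin{align}
\Omega&=\frac{\mu^2}{g}\Big[hz+\frac\delta2z^2+\frac{\eta}{\sqrt2}G(z)\Big],\label{valley}\\
G(z)&=\int_0^\infty\!dx\,\sqrt x\,\Big[\sqrt{(x+z)(x+z+2)}-x-z-1+\frac1{2x}\Big]\nonumber\\
&=\frac\pi2\sqrt{1+z}\;{}_2F_1\Big(-\frac14,\frac14;2;\frac1{(1+z)^2}\Big).
\label{G}
\end{align}
The last line follows by expanding in $(x+z+1)^{-1}$ and integrating term by term. In particular, $G(0)=16\sqrt2/15$.

Differentiating the integral twice gives
\begin{equation}
-G''(z)=\int_0^\infty\frac{\sqrt x\,dx}{[(x+z)(x+z+2)]^{3/2}},
\label{G2}
\end{equation}
which decreases strictly from $+\infty$ to $0$. The derivative of $[\Omega(z)-\Omega(0)]/z$ is $(\mu^2/2g)[\delta-\eta\Phi(z)]$, where
\begin{equation}
\Phi(z)=-\sqrt2\int_0^1x\,G''(xz)\,dx=\sqrt2\,\frac{G(z)-G(0)-zG'(z)}{z^2}.
\end{equation}
The function $\Phi$ also decreases strictly from $+\infty$ to $0$, so $[\Omega(z)-\Omega(0)]/z$ has a single minimum, at some $z_*>0$. As $h$ is lowered, the ground state jumps from $z=0$ to $z_*$. The jump is given by
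\begin{equation}
\Phi(z_*)=\frac{\delta}{\eta},\qquad
\frac{n_{BA}}{n_P}=1+z_*,\qquad\frac{\Delta n_\perp}{n_P}=\frac{z_*}2 .
\label{Phi}
\end{equation}
These relations become exact as $\eta\to0$ at any fixed $\delta/\eta>0$.

For small $z$, we split the integral (\ref{G2}) at $z\ll x_0\ll1$. The two parts are $2^{-3/2}[\ln(4x_0/z)-2]$ and $2^{-3/2}[\ln(8/x_0)-2]$, so $\Phi\simeq\frac14[\ln(32/z)-\frac72]$. For large $z$, $G\simeq\frac\pi2\sqrt z$. The limits of the scaling function are therefore
\begin{equation}
z_*\simeq32\,e^{-7/2}e^{-4\delta/\eta}\quad(\delta\gg\eta),\qquad
z_*\simeq\Big(\frac{\pi\eta}{2\sqrt2\,\delta}\Big)^{2/3}\quad(\delta\ll\eta).
\label{zlim}
\end{equation}
The first limit independently reproduces the exponent in eqs.~(\ref{A1}) and (\ref{jump}), and supplies the prefactor.

{\it Observing the transition.}---
The jumps above occur at fixed $\mu$. Since $d\Omega=-n\,d\mu+n_\perp dq$ and the transition line is $q\simeq2y\mu$, the total density jumps by $\Delta n\simeq2y\,\Delta n_\perp$. A gas with fixed particle number and volume therefore passes through an interval of phase separation, across which $N_1+N_{-1}$ is continuous. In a large trap, the signature is a step in the density and spin profiles between a BA core and a polar shell.

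For $^{87}$Rb, $y=4.56\times10^{-3}$ and eq.~(\ref{A0}) gives $A>10^{19}$, so the jump is unobservable. The measurable LHY effect is the shift (\ref{qc}), about $8\%$ at $n=3\times10^{14}\,\mathrm{cm}^{-3}$. Even for $^7$Li, where $y\simeq0.46$ \cite{Huh}, eq.~(\ref{Alow}) gives $2A/\eta>300$ for $\eta\le10^{-3}$.

A visible jump requires a small $a_2$. The first few terms of the series (\ref{G}) give $\Phi(1)\simeq0.18$, which corresponds to $a_2/a\simeq0.8\sqrt{n_Pa^3}$. At this value the density doubles across the transition, and the $m=\pm1$ fraction jumps from nearly zero to $1/4$. Because $E_\pm\ge\ek$ in eq.~(\ref{Epm}), the thermal correction to eq.~(\ref{valley}) is $O(T^{5/2})$ uniformly in $z$. The barrier is of order $\mu^{5/2}$, so this jump survives up to temperatures that are a fixed fraction of $\mu$.

We finally consider temperature in the regime of eq.~(\ref{jump}). The thermal discontinuity found in ref.~\cite{Uchino} is again a shift of the boundary. Indeed, the thermal singularity of the one-loop potential has the power $3/2$, so the chain-rule argument still applies. The true jump is affected at $T\sim\Delta_{BA}$. There the loop term of eq.~(\ref{CW}) becomes, with $v=1$,
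\begin{equation}
\frac T2\sum_{\omega\in2\pi T\mathbb Z}\ik\ln\Big(1+\frac{XD}{P^2}\Big).
\end{equation}
The zero frequency drops out, because $D=0$ there. The third derivative with respect to $X$ is positive. Hence the potential is convex in $X$ if its $X^2$ coefficient is nonnegative, and otherwise it is first concave and then convex. The tricritical temperature $T_t$ is the zero of that coefficient.

To find it, we impose the same frequency cutoff $|\omega|<\omega_c$ at zero and finite $T$. At $T=0$ this means $P<\omega_c/|\cos\vartheta|$. At $T>0$ we use $\ik D^2/P^4=\sigma_*^3/(8\pi|\omega|)$. In units of $\sigma_*^3X^2/(64\pi^2)$, the two loop contributions are
\begin{equation}
\ln\frac X{\omega_c^2}-\frac12+L\quad(T=0),\qquad
2\ln\frac{2\pi T}{\omega_c}-2\gamma_E\quad(T>0),
\end{equation}
where $L=\sigma_*^{-3}\langle D^2\ln(D\cos^2\vartheta)\rangle$ and $\gamma_E$ is Euler's constant. Matching the first expression to eq.~(\ref{CW}) fixes the temperature-independent quartic term. The second then yields
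\begin{equation}
T_t=\frac{\Delta_{BA}}{2\pi}\exp\Big(\gamma_E+\frac14+\frac L2\Big),
\label{Tt}
\end{equation}
with $\Delta_{BA}$ taken at $T=0$. For $y\to1$ with $\delta\gg\eta$, we have $s_*\to1$ and $L\to\frac53-4\ln2$, so
\begin{equation}
\frac{T_t}{\Delta_{BA}}\to\frac{e^{\gamma_E+13/12}}{8\pi}\simeq0.209 .
\end{equation}
For $T_t<T\ll gn$, the static modes form a three-dimensional $O(2)$ model with positive quartic coupling, and the transition is continuous.

In conclusion, the polar--BA transition of the dilute spin-1 gas is first order at zero temperature for every $0<|c_1|<c_0$. At a fixed ratio of the couplings, the LHY energy only moves the boundary, while phonon exchange produces an exponentially small jump that ends at a tricritical point. When $a_2/a$ is of order $\sqrt{na^3}$, the same mechanism gives a jump of order unity, described by eq.~(\ref{Phi}). This is the regime in which a Coleman-Weinberg transition of a spinor BEC could be seen.

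\begin{thebibliography}{99}

\bibitem{CW}
\Name{Coleman S. \and Weinberg E.} \REVIEW{Phys. Rev. D}{7}{1973}{1888}.

\bibitem{HLM}
\Name{Halperin B.~I., Lubensky T.~C. \and Ma S.-k.} \REVIEW{Phys. Rev. Lett.}{32}{1974}{292}.

\bibitem{LP}
\Name{Larkin A.~I. \and Pikin S.~A.} \REVIEW{Sov. Phys. JETP}{29}{1969}{891}.

\bibitem{KU}
\Name{Kawaguchi Y. \and Ueda M.} \REVIEW{Phys. Rep.}{520}{2012}{253}.

\bibitem{SKU}
\Name{Stamper-Kurn D.~M. \and Ueda M.} \REVIEW{Rev. Mod. Phys.}{85}{2013}{1191}.

\bibitem{Stenger}
\Name{Stenger J., Inouye S., Stamper-Kurn D.~M., Miesner H.-J., Chikkatur A.~P. \and Ketterle W.} \REVIEW{Nature}{396}{1998}{345}.

\bibitem{Murata}
\Name{Murata K., Saito H. \and Ueda M.} \REVIEW{Phys. Rev. A}{75}{2007}{013607}.

\bibitem{Lamacraft}
\Name{Lamacraft A.} \REVIEW{Phys. Rev. Lett.}{98}{2007}{160404}.

\bibitem{Phuc}
\Name{Phuc N.~T., Kawaguchi Y. \and Ueda M.} \REVIEW{Phys. Rev. A}{84}{2011}{043645}, arXiv:1106.2386; see also \REVIEW{Ann. Phys. (N.Y.)}{328}{2013}{158}, arXiv:1205.0657.

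\bibitem{Uchino}
\Name{Uchino S.} \REVIEW{EPL}{107}{2014}{30004}, arXiv:1312.3520.

\bibitem{FB}
\Name{Frey E. \and Balents L.} \REVIEW{Phys. Rev. B}{55}{1997}{1050}.

\bibitem{Samanta}
\Name{Samanta A., Shimshoni E. \and Podolsky D.} {\it Phonon-induced modification of quantum criticality}, arXiv:2204.05342 (2022).

\bibitem{Sarkar}
\Name{Sarkar S., Franke L., Grivas N. \and Garst M.} {\it Quantum criticality on a compressible lattice}, arXiv:2307.03062 (2023).

\bibitem{UKU}
\Name{Uchino S., Kobayashi M. \and Ueda M.} \REVIEW{Phys. Rev. A}{81}{2010}{063632}.

\bibitem{GW}
\Name{Gildener E. \and Weinberg S.} \REVIEW{Phys. Rev. D}{13}{1976}{3333}.

\bibitem{Petrov}
\Name{Petrov D.~S.} \REVIEW{Phys. Rev. Lett.}{115}{2015}{155302}.

\bibitem{Huh}
\Name{Huh S., Kim K., Kwon K. \and Choi J.-y.} \REVIEW{Phys. Rev. Research}{2}{2020}{033471}.

\end{thebibliography}

\end{document}
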